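\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\DA}{\overline{D(A)}}
\newcommand{\Ras}{R\u{a}\c{s}canu}

\begin{document}

\title{A Short Proof of Existence and Uniqueness for Stochastic Equations
in Hilbert Spaces with a Maximal Monotone Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider, in a Hilbert space, the multivalued It\^o equation
\[
du(t)+Au(t)(dt)\ni f(t,u(t))\,dt+B(t,u(t))\,dW(t),\qquad u(0)=u_0,
\]
with $A$ maximal monotone and $f,B$ Lipschitz. We give a short proof of
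\Ras's theorem on existence, uniqueness and moment bounds, with his hypotheses
and his notion of solution. The calculus is done on classical solutions that
satisfy the equation up to a uniformly small error. One energy inequality for
them treats both the deterministic Skorokhod problem and the stochastic
equation. No Stieltjes integral and no extension of It\^o's formula is needed.
\end{abstract}

\textbf{AMS Classification subjects:} 60H15, 60H10, 47H05, 34G25.

\bigskip
{\small
\textbf{CONTENT}\smallskip

\quad 1.\quad Introduction

\quad 2.\quad Approximate solutions

\qquad\qquad 2.1. Preliminaries

\qquad\qquad 2.2. Energy estimates

\quad 3.\quad Deterministic evolution equations

\quad 4.\quad Stochastic evolution equations

\qquad\qquad 4.1. Equations with additive noise

\qquad\qquad 4.2. Equations with state dependent diffusion
\par}

\section{Introduction}

Randomly forced parabolic problems with an obstacle or a one-sided boundary
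condition lead to the equation
\begin{equation}\label{sde}
\left\{\begin{array}{l}
du(t)+Au(t)(dt)\ni f(t,u(t))\,dt+B(t,u(t))\,dW(t),\quad 0<t<T,\medskip\\
u(0)=u_0,
\end{array}\right.
\end{equation}
for a maximal monotone operator $A$ on a Hilbert space $H$. In finite
dimension, H.~Tanaka \cite{Ta} treated reflection in convex domains and
E.~C\'epa \cite{Ce} treated all operators whose domain has an interior point.
The usual constraints in $L^2$ have no interior point. A.~\Ras\ \cite{Ra}
assumed instead an interior condition relative to a smaller space $X\subset H$,
namely (H$_1$) below. His main result \cite[Theorem~20]{Ra} is that
\eqref{sde} then has a unique solution, with moment bounds of all orders
allowed by $u_0$. The purpose of this paper is to prove that theorem more
simply.

For variational inequalities we mention \cite{BaRa,BeRa}. The approach through
a deterministic Skorokhod problem is also that of X.~Zhang \cite{Zh} in
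evolution triples and of the monograph \cite[Chapter~4]{PR} in finite
dimension. The recent work \cite{GPS} reduces general operators on
$\mathbb R^d$ to the latter result. Solutions are characterized as minimizers
in \cite{RR}, and operators with growth bounds are studied in \cite{GT,FHL}.

The difficulty in \eqref{sde} is that the reaction term
$\eta=\int Au\,(dt)$ has bounded variation only in $X^*$, so It\^o's formula in
$H$ does not apply to $u$. In \cite{Ra} the variation is first bounded
pathwise, by subdividing $[0,T]$ and summing by parts. Energy inequalities
containing Stieltjes integrals against $d\eta$ are obtained by a weak-star
limit. An integration by parts formula is then proved to turn these into It\^o
integrals, and a second limit reaches $H$-valued noise.

We avoid these steps by never integrating against the limiting $\eta$. Let
$Z$ be the driving semimartingale, and let $(u,\eta)$ be a classical solution
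for a smooth input lying within $X$-distance $\delta$ of $Z$. We estimate
\[
w=Z-\eta
\]
in place of $u$. This is an ordinary semimartingale in $H$, and replacing $u$
by $w$ in the product $(\eta',u)$ costs at most $\delta\|\eta'\|_{X^*}$.
For small $\delta$, hypothesis (H$_1$) absorbs this cost and bounds
$\int\|\eta'\|_{X^*}dt$. The cost is therefore $O(\delta)$ in the monotonicity
inequality, so the classical solutions form a Cauchy family. The stochastic
solution and its estimates come from this single limit. The Skorokhod problem
is needed only because the definitions of \cite{Ra} refer to it, and it follows
from the same estimates in a few lines.

The hypotheses, the definitions, the finite dimensional projection of the noise
and the final fixed point argument are those of \cite{Ra}. Bounding the
variation by testing against an interior point, and pairing a difference of
inputs with that variation, are classical ideas \cite{Br,Ta,Ce,Ra}. Smoothing
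the noise and correcting for the smoothing error are familiar from Wong--Zakai
approximations; see \cite{AS} for that theory with reflection. Our contribution
is the reduction of the whole proof to Proposition~\ref{key}. No result of
\cite{Ra} is used.

The plan is the following. Section~2 proves the estimates for approximate
solutions. Section~3 applies them to deterministic inputs and Section~4 to
stochastic ones. The main result is Theorem~\ref{main}.

\section{Approximate solutions}

\subsection{Preliminaries}

\textbf{A.} Let $H$ be a real separable Hilbert space, with product
$(\cdot,\cdot)$ and norm $|\cdot|$. Let $X$ be a real separable Banach space
densely embedded in $H$, with $|x|\le\gamma\|x\|_X$. For $y\in H$ the norm of
$X^*$ is $\|y\|_*=\sup\{(y,x):\|x\|_X\le1\}\le\gamma|y|$. (The separability of
$X^*$, assumed in \cite{Ra}, will not be used.) For paths on $[0,T]$ we write
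\[
\|v\|_t=\sup_{s\le t}|v(s)|,\qquad
\|v\|_{X,T}=\sup_{s\le T}\|v(s)\|_X,\qquad
V_t(v)=\sup\sum_i\|v(t_{i+1})-v(t_i)\|_*,
\]
the last supremum being over the subdivisions of $[0,t]$. As a supremum of
continuous functions, $V_t$ is lower semicontinuous on $C([0,T];H)$. If $v$ is
absolutely continuous in $H$, then $V_t(v)=\int_0^t\|v'\|_*\,ds$.

\medskip\noindent
\textbf{B.} The operator $A\subset H\times H$ always satisfies
\[
(\mathrm H_1)\quad\left\{\begin{array}{rl}
i)& A+\alpha I\text{ is maximal monotone for some }\alpha\ge0,\medskip\\
ii)& \text{there are }h_0\in H\text{ and }r_0,a_1,a_2>0\text{ with}\smallskip\\
& r_0\|y\|_*\le(y,x-h_0)+a_1|x|^2+a_2\quad\text{for all }[x,y]\in A.
\end{array}\right.
\]
Taking $\alpha\ge0$ is no restriction, since $\alpha$ can be increased. We use
two classical facts, which depend only on $i)$; see
\cite[Chapters~II, III]{Br} and \cite[Section~4.1]{Ba}. First, the resolvents
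$J_n=(I+\frac1n(A+\alpha I))^{-1}:H\to D(A)$ are nonexpansive, and $J_nx\to x$
for $x\in\DA$. The second fact concerns smooth data.

\begin{proposition}[K\=omura, Kato]\label{kato}
For $x\in D(A)$ and $g\in W^{1,1}(0,T;H)$ there is a unique Lipschitz function
$u$ with $u(0)=x$ and $u'+Au\ni g$ a.e. Two such functions satisfy
\[
|u(t)-\bar u(t)|\le e^{\alpha t}\Big(|x-\bar x|+\int_0^t|g-\bar g|\,ds\Big).
\]
\end{proposition}

\noindent
\textbf{C.} Fix a stochastic basis
$(\Omega,\mathcal F,\mathbb P,\{\mathcal F_t\})$ with the usual conditions.
Let $\cS^q$ be the Banach space of continuous adapted $H$-valued processes with
$\E\|v\|_T^q<\infty$. Let $\cM^2$ be the space of martingales $M\in\cS^2$ with
$M(0)=0$. For any orthonormal basis $\{e_i\}$ we have
$\langle M\rangle=\sum_i\langle(M,e_i)\rangle$, and
$\E\langle M\rangle_t=\E|M(t)|^2$.

An \emph{input} is a process $Z=\xi+\int_0^\cdot g\,ds+M$, with $\xi$
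$\mathcal F_0$-measurable, $g$ progressively measurable and $M\in\cM^2$, such
that $\E N_T(Z)<\infty$, where
\[
N_t(Z)=|\xi|^2+\Big(\int_0^t|g|\,ds\Big)^2+\langle M\rangle_t .
\]
It is \emph{admissible} if $\xi\in\DA$ a.s. The functional $N_t^{1/2}$ is
subadditive, and $\E\|Z\|_T^2\le12\,\E N_T(Z)$ by Doob's inequality.

Let $\zeta$ be adapted and absolutely continuous in $H$, with $\zeta(0)=0$.
It\^o's formula \cite{Me} for $w=Z-\zeta$ reads
\begin{equation}\label{ito}
|w(t)|^2+2\int_0^t(\zeta',w)\,ds
=|\xi|^2+2\int_0^t(g,w)\,ds+\langle M\rangle_t+2I(t).
\end{equation}
Here $I=\int_0^\cdot(w,dM)$ is a continuous local martingale with
$\langle I\rangle_t\le\|w\|_t^2\langle M\rangle_t$. For $p\ge1$ and stopping
times $\sigma\le T$, the Burkholder--Davis--Gundy inequality gives
\begin{equation}\label{bdg}
\E\|I\|_\sigma^p\le C_p\,\E\big(\|w\|_\sigma^2\langle M\rangle_\sigma\big)^{p/2}.
\end{equation}
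In particular $I$ is a martingale when $w\in\cS^2$.

\medskip\noindent
\textbf{D.} Extend functions by $0$ to $t<0$, and put
$R_\varepsilon v(t)=\varepsilon^{-1}\int_{t-\varepsilon}^tv\,ds$. Let
$g\in L^1(0,T;H)$ and $m\in C([0,T];X)$ with $m(0)=0$. Then
$R_\varepsilon g\in W^{1,1}$, $R_\varepsilon m\in C^1$ and
$R_\varepsilon^2m\in C^2$. As $\varepsilon\to0$, the first tends to $g$ in
$L^1$ and the other two tend to $m$ in $C([0,T];X)$. Also
$\|R_\varepsilon g\|_{L^1}\le\|g\|_{L^1}$. For $x\in D(A)$,
Proposition~\ref{kato} provides Lipschitz functions $u,\eta$ with
\begin{equation}\label{smooth}
u+\eta=x+\int_0^\cdot R_\varepsilon g\,ds+R_\varepsilon^2m,\qquad
\eta(0)=0,\qquad \eta'\in Au\ \text{ a.e.}
\end{equation}
It also shows that $u(t)$ depends continuously on $x$ and on the restrictions
of $g,m$ to $[0,t]$. Hence $u$ and $\eta$ are adapted when the data are.

\subsection{Energy estimates}

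\begin{definition}
A \emph{regular pair} is a pair $(u,\eta)$ of continuous adapted $H$-valued
processes such that, a.s., $\eta$ is absolutely continuous, $\eta(0)=0$ and
$\eta'\in Au$ a.e. It is a \emph{$\delta$-solution} for the input $Z$ if
$Z-u-\eta$ is $X$-valued and
\[
\|Z-u-\eta\|_{X,T}\le\delta\quad\text{a.s.}
\]
\end{definition}

By continuity, a regular pair has $u(t)\in\DA$ for every $t$.

\begin{lemma}\label{energy}
Let $w=Z-\zeta$ be as in \eqref{ito}. Suppose that, for constants
$\kappa,\lambda,c,d\ge0$,
\[
2(\zeta',w)\ge(\kappa-\lambda)\|\zeta'\|_*-c\,(|w|^2+d)\quad\text{a.e., a.s.}
\]
Then for $p\ge1$ and $t\le T$, with $C=C(p,T,c)$,
\[
\E\big(\|w\|_t^2+\kappa V_t(\zeta)\big)^p
\le C\,\E\big(N_t(Z)+d+\lambda V_t(\zeta)\big)^p .
\]
\end{lemma}

\begin{proof}
Put $\Phi_s=\|w\|_s^2+\kappa V_s(\zeta)$ and
$\Psi=N_t(Z)+d+\lambda V_t(\zeta)$. We may assume $\E\Psi^p<\infty$. By
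\eqref{ito}, for $s\le t$ each of the two terms of $\Phi_s$ is at most
\[
(1+cT)\Psi+c\int_0^s\Phi_r\,dr+2(\Phi_s\Psi)^{1/2}+2\|I\|_s .
\]
Let $\sigma=t\wedge\inf\{s:\Phi_s\ge k\}$. The function
$\varphi(s)=\E\Phi_{s\wedge\sigma}^p$ is bounded by $\E(k+|\xi|^2)^p<\infty$,
and \eqref{bdg} gives
\[
\varphi(s)\le C\,\E\Psi^p+C\int_0^s\varphi(r)\,dr
+C\,\E(\Phi_{s\wedge\sigma}\Psi)^{p/2}.
\]
The last term is at most $\frac12\varphi(s)+\frac12C^2\,\E\Psi^p$. Apply
Gronwall's inequality and let $k\to\infty$.
\end{proof}

\begin{proposition}\label{key}
Let $p\ge1$ and let $(u,\eta)$, $(\bar u,\bar\eta)$ be regular pairs.

\noindent a) If $(u,\eta)$ is an $r_0/2$-solution for $Z$, then, with
$C=C(p,T,\gamma,r_0,h_0,a_1,a_2)$,
\begin{equation}\label{bound}
\E\big(\|u\|_T^2+V_T(\eta)\big)^p\le C\big(1+\E N_T(Z)^p\big).
\end{equation}
b) If $Y$ is an input and
$\|Y-(u+\eta)+(\bar u+\bar\eta)\|_{X,T}\le\delta$ a.s., then, for $t\le T$ and
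with $C=C(p,T,\alpha)$,
\begin{equation}\label{compare}
\E\|u-\bar u\|_t^{2p}\le
C\,\E\big(N_t(Y)+\gamma^2\delta^2+\delta\,V_T(\eta-\bar\eta)\big)^p.
\end{equation}
\end{proposition}

\begin{proof}
a) We have $w:=(Z-h_0)-\eta=u-h_0+e$ with $\|e\|_{X,T}\le r_0/2$. Thus
$2(\eta',e)\ge-r_0\|\eta'\|_*$ and $|u|\le|w|+|h_0|+\gamma r_0/2$. By
(H$_1$-$ii$),
\[
2(\eta',w)\ge r_0\|\eta'\|_*-2a_1|u|^2-2a_2\ge r_0\|\eta'\|_*-c\,(|w|^2+1).
\]
Apply Lemma~\ref{energy} with $\kappa=r_0$, $\lambda=0$.

b) Put $\zeta=\eta-\bar\eta$. We have $w:=Y-\zeta=u-\bar u+e$ with
$\|e\|_{X,T}\le\delta$. By (H$_1$-$i$),
\begin{equation}\label{mono}
2(\zeta',w)\ge-2\delta\|\zeta'\|_*-2\alpha|u-\bar u|^2 .
\end{equation}
Since $|u-\bar u|^2\le2(|w|^2+\gamma^2\delta^2)$, the claim follows from
Lemma~\ref{energy} with $\kappa=0$, $\lambda=2\delta$, $c=4\alpha$,
$d=\gamma^2\delta^2$.
\end{proof}

\section{Deterministic evolution equations}

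In this section $\Omega$ is a single point. Let $x\in\DA$, $g\in L^1(0,T;H)$
and $m\in C([0,T];X)$ with $m(0)=0$. Consider the Skorokhod problem
\begin{equation}\label{sk}
du+Au\,(dt)\ni g\,dt+dm,\qquad u(0)=x.
\end{equation}
By a \emph{smooth approximation} of \eqref{sk} we mean a sequence of regular
pairs with
\[
u_n+\eta_n=x_n+\int_0^\cdot g_n\,ds+m_n,
\]
where $x_n\in D(A)$, $g_n\in W^{1,1}(0,T;H)$,
$m_n\in C([0,T];X)\cap W^{2,1}(0,T;H)$, and $(x_n,g_n,m_n)\to(x,g,m)$ in
$H\times L^1(0,T;H)\times C([0,T];X)$. One is given by \eqref{smooth}, with
initial value $J_nx$ and $\varepsilon=1/n$.

\begin{definition}[{\cite[Definition~3]{Ra}}]
A pair $u,\eta\in C([0,T];H)$ is a \emph{generalized solution} of \eqref{sk},
written $(u,\eta)=GD(x,g,m)$, if
\begin{equation}\label{basic}
u(0)=x,\qquad u([0,T])\subset\DA,\qquad V_T(\eta)<\infty,\qquad
u+\eta=x+\int_0^\cdot g\,ds+m,
\end{equation}
and $(u,\eta)$ is the uniform limit of a smooth approximation with
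$\sup_nV_T(\eta_n)<\infty$.
\end{definition}

\begin{theorem}\label{det}
Problem \eqref{sk} has exactly one generalized solution, and every smooth
approximation converges uniformly to it.
\end{theorem}

\begin{proof}
Take any smooth approximation. Fix $P=R_\varepsilon m$ with
$\|m-P\|_{X,T}\le r_0/4$. For large $n$, the pair $(u_n,\eta_n)$ is an
$r_0/2$-solution for the input $x_n+\int_0^\cdot(g_n+P')\,ds$. As $P$ does not
depend on $n$, \eqref{bound} gives $\sup_nV_T(\eta_n)<\infty$.

Now \eqref{compare}, with $Y=x_n-x_k+\int_0^\cdot(g_n-g_k)\,ds$ and
$\delta=\|m_n-m_k\|_{X,T}$, shows that $u_n$ converges uniformly. So does
$\eta_n$, and the limit satisfies \eqref{basic} because $V_T$ is lower
semicontinuous. Two smooth approximations can be interlaced into one, so they
have the same limit.
\end{proof}

\begin{remark}
The two inequalities in \cite[Theorem~4]{Ra} are not needed below, but they
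follow quickly. If $m$ oscillates in $X$ by at most $r_0/4$ on intervals of
length $T/k$, take $\varepsilon=T/k$ above. Then
$\|P'\|_{L^1}\le2k\|m\|_T$, and \eqref{bound} yields
\[
\|u\|_T^2+V_T(\eta)\le C\big(1+|x|^2+\|g\|_{L^1}^2+k^2\|m\|_T^2\big).
\]
Next, let $\Delta$ denote differences between two problems. The function
$w_n=\Delta u_n-\Delta m_n$ satisfies
\[
\tfrac12(|w_n|^2)'\le(\Delta g_n,w_n)+\alpha|w_n+\Delta m_n|^2
+(\Delta\eta_n',\Delta m_n).
\]
Approximate $\Delta m$ uniformly in $X$ by step functions with values in its
range. As $\Delta\eta_n\to\Delta\eta$ uniformly with bounded variations, we get
$\limsup_n\int_0^t(\Delta\eta_n',\Delta m_n)\,ds
\le\|\Delta m\|_{X,T}V_T(\Delta\eta)$. Integrating, letting $n\to\infty$ and
using Gronwall's inequality, we obtain
\[
\|\Delta u\|_T^2\le C(\alpha,T)\big(|\Delta x|^2+\|\Delta g\|_{L^1}^2
+\|\Delta m\|_T^2+\|\Delta m\|_{X,T}V_T(\Delta\eta)\big).
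\]
\end{remark}

\section{Stochastic evolution equations}

\subsection{Equations with additive noise}

For an admissible input $Z=\xi+\int_0^\cdot g\,ds+M$, consider
\begin{equation}\label{add}
du+Au\,(dt)\ni g\,dt+dM,\qquad u(0)=\xi .
\end{equation}
Let $\cM_X^2=\cM^2\cap L^2_{ad}(\Omega;C([0,T];X))$, where $ad$ stands for
adapted. Fix an orthonormal basis $\{e_i\}$ of $H$ contained in $X$, and let
$\Pi_n$ be the orthogonal projection onto the span of the $e_i$ with $i\le n$.
Then $\Pi_nM\in\cM_X^2$ and $\Pi_nM\to M$ in $\cM^2$.

\begin{definition}[{\cite[Definition~12]{Ra}}]
A pair $(u,\eta)$ of continuous adapted processes is a \emph{generalized
solution} of \eqref{add}, written $u=GS(Z)$, if:

\noindent $s_1)$ its paths a.s.\ satisfy \eqref{basic} with the data
$(\xi,g,M)$;

\noindent $s_2)$ there are $M^k\in\cM_X^2$ tending to $M$ in $\cM^2$ such that
the pathwise solutions $(u^k,\eta^k)=GD(\xi,g,M^k)$ tend to $(u,\eta)$
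uniformly in probability, and $\sup_k\E V_T(\eta^k)<\infty$.
\end{definition}

\begin{lemma}\label{approx}
There are inputs $Z_n$, and $1/n$-solutions $(u_n,\eta_n)$ for $Z_n$, such that
$u_n(0)=J_n\xi$ and $\E N_T(Z_n-Z)^p\to0$ for every $p\ge1$ with
$\E N_T(Z)^p<\infty$. If $M\in\cM_X^2$, then $(u_n,\eta_n)$ is a.s.\ a smooth
approximation for the data $(\xi,g,M)$.
\end{lemma}

\begin{proof}
Let $K_n=M$ if $M\in\cM_X^2$, and $K_n=\Pi_nM$ otherwise. The paths of $K_n$
are uniformly continuous in $X$. Hence we can choose
$\varepsilon_n\in(0,1/n]$ so that the stopping time
\[
\tau_n=T\wedge\inf\Big\{t:\max_{0\le r\le2\varepsilon_n}
\|K_n(t)-K_n(t-r)\|_X\ge1/n\Big\}
\]
satisfies $\mathbb P(\tau_n<T)\le2^{-n}$. Then, a.s., $\tau_n=T$ for all large
$n$. Put
\[
M_n=K_n(\cdot\wedge\tau_n),\qquad
Z_n=J_n\xi+\int_0^\cdot R_{\varepsilon_n}g\,ds+M_n,
\]
and let $(u_n,\eta_n)$ solve \eqref{smooth} with $x=J_n\xi$, $m=M_n$,
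$\varepsilon=\varepsilon_n$. The vector $R^2_{\varepsilon_n}M_n(t)$ is an
average of the $M_n(t-r)$, $0\le r\le2\varepsilon_n$, and each of these is
within $1/n$ of $M_n(t)$ in $X$. So $(u_n,\eta_n)$ is a $1/n$-solution for
$Z_n$. If $M\in\cM_X^2$, then a.s.\ $M_n=M$ for large $n$, which gives the last
assertion.

Each $\langle(M-M_n,e_i)\rangle_T$ is at most $\langle(M,e_i)\rangle_T$ and
a.s.\ vanishes for large $n$. Summing over $i$ gives
$\langle M-M_n\rangle_T\to0$, and therefore $N_T(Z_n-Z)\to0$ a.s. Since $J_n$
is nonexpansive and converges at a point of $D(A)$, we have
$|J_n\xi|\le|\xi|+C$. Thus $N_T(Z_n-Z)\le C(1+N_T(Z))$, and dominated
convergence applies.
\end{proof}

\begin{theorem}\label{additive}
Problem \eqref{add} has exactly one generalized solution $(u,\eta)$. Let
$\bar u$ be the solution for a second admissible input
$\bar Z=\bar\xi+\int_0^\cdot\bar g\,ds+\bar M$. If $p\ge1$ and
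$N_T(Z),N_T(\bar Z)\in L^p(\Omega)$, then $(u,\eta)$ satisfies \eqref{bound},
and for $0\le s\le t\le T$
\begin{align}
\E\|u-\bar u\|_t^{2p}&\le C(p,T,\alpha)\,\E N_t(Z-\bar Z)^p,\label{lip}\\
\E|u(t)-\bar u(t)|^2&\le\E|u(s)-\bar u(s)|^2
+2\,\E\int_s^t\big[(g-\bar g,u-\bar u)+\alpha|u-\bar u|^2\big]\,dr\notag\\
&\qquad+\E\big(\langle M-\bar M\rangle_t-\langle M-\bar M\rangle_s\big).
\label{mean}
\end{align}
\end{theorem}

\begin{proof}
\emph{Construction.} For each admissible $Z$ fix a sequence as in
Lemma~\ref{approx}, and discard the terms with $n<2/r_0$. By \eqref{bound},
$\sup_n\E V_T(\eta_n)^p<\infty$. By \eqref{compare} with $Y=Z_n-Z_k$ and
$\delta=1/n+1/k$, the sequence $u_n$ is Cauchy in $\cS^2$. Call its limit
$u=S(Z)$. Then $\eta_n\to\eta:=Z-u$ in $\cS^2$.

\emph{Estimates.} Pass to an a.s.\ uniformly convergent subsequence. Fatou's
lemma and the lower semicontinuity of $V_T$ give \eqref{bound} for $(u,\eta)$,
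and $s_1)$ follows. Let $\bar u=S(\bar Z)$. In the same way, \eqref{compare}
with $Y=Z_n-\bar Z_n$ and $\delta=2/n$ gives \eqref{lip}.

For \eqref{mean}, apply \eqref{ito} between $s$ and $t$ to
$w_n=(Z_n-\bar Z_n)-(\eta_n-\bar\eta_n)\in\cS^2$, use \eqref{mono}, and take
expectations. The stochastic integral disappears, and the error term is at most
$\frac4n\E V_T(\eta_n-\bar\eta_n)\to0$. The other terms converge, because $w_n$
and $u_n-\bar u_n$ tend to $u-\bar u$ in $\cS^2$, while the drifts converge in
$L^2(\Omega;L^1(0,T;H))$ and the martingales in $\cM^2$.

\emph{Identification.} Let $M^k\in\cM_X^2$ be any sequence tending to $M$ in
$\cM^2$, for instance $\Pi_kM$, and put $Z^k=\xi+\int_0^\cdot g\,ds+M^k$. By
Theorem~\ref{det} and the last assertion of Lemma~\ref{approx},
\[
GD(\xi,g,M^k)=\big(S(Z^k),\,Z^k-S(Z^k)\big)\quad\text{a.s.}
\]
These pairs tend to $(u,\eta)$ in $\cS^2$ by \eqref{lip}, and the expected
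variations of their second components are bounded by \eqref{bound}. So
$(u,\eta)$ satisfies $s_2)$. As the sequence $M^k$ was arbitrary, no other pair
does.
\end{proof}

\subsection{Equations with state dependent diffusion}

Let $W$ be a $Q$-Wiener process on the given basis, with values in a separable
Hilbert space $U$. Let $(\mathcal L_0^2,|\cdot|_Q)$ be the space of
Hilbert--Schmidt operators from $Q^{1/2}U$ to $H$, so that
$\langle\int_0^\cdot D\,dW\rangle_t=\int_0^t|D|_Q^2\,ds$; see \cite{DZ}. The
coefficients of \eqref{sde} satisfy
\[
(\mathrm H_2)\quad\left\{\begin{array}{rl}
i)&(f,B):\Omega\times[0,T]\times H\to H\times\mathcal L_0^2
\text{ is progressively measurable,}\medskip\\
ii)&\text{a.s., for a.e.\ $t$ and all }x,\bar x\in H,\smallskip\\
&|f(t,x)-f(t,\bar x)|\le L_1|x-\bar x|,\qquad
|f(t,x)|^2\le b_1(1+|x|^2),\smallskip\\
&|B(t,x)-B(t,\bar x)|_Q^2\le L|x-\bar x|^2,\quad
|B(t,x)|_Q^2\le b(1+|x|^2).
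\end{array}\right.
\]
For $u_0\in L^2(\Omega,\mathcal F_0;\DA)$ and $v\in\cS^2$ we then have an
admissible input
\[
Z(u_0,v)=u_0+\int_0^\cdot f(s,v(s))\,ds+\int_0^\cdot B(s,v(s))\,dW(s).
\]

\begin{definition}[{\cite[Definition~17]{Ra}}]\label{sol}
A process $u\in\cS^2$ is a \emph{solution} of \eqref{sde} if:

\noindent a) a.s., $u(0)=u_0$ and $u([0,T])\subset\DA$;

\noindent b) $\eta=Z(u_0,u)-u$ satisfies $\E V_T(\eta)<\infty$;

\noindent c) for all $0\le s\le t\le T$,
\[
\E|u(t)-z(t)|^2\le\E|u(s)-z(s)|^2
+\E\int_s^t\big[\,2(f(r,u)-g,\,u-z)+|B(r,u)-D|_Q^2\,\big]\,dr,
\]
whenever $(g,D)\in L^2_{ad}(\Omega\times(0,T);H\times\mathcal L_0^2)$ and
$z\in\cS^2$ satisfy $z=GS\big(z(0)+\int_0^\cdot g\,dr+\int_0^\cdot D\,dW\big)$.
\end{definition}

\begin{theorem}[\Ras]\label{main}
Assume $(\mathrm H_1)$ with $\alpha=0$, and $(\mathrm H_2)$. For every
$u_0\in L^2(\Omega,\mathcal F_0;\DA)$, equation \eqref{sde} has exactly one
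solution. If $p\ge1$ and $u_0,\bar u_0\in L^{2p}(\Omega,\mathcal F_0;\DA)$,
then the corresponding solutions $u,\bar u$ belong to $\cS^{2p}$, and
\begin{equation}\label{moments}
\E\|u\|_T^{2p}\le C_1\big(1+\E|u_0|^{2p}\big),\qquad
\E\|u-\bar u\|_T^{2p}\le C_2\,\E|u_0-\bar u_0|^{2p}.
\end{equation}
Here $C_1=C_1(b,b_1,p,T,x,y)$ for any fixed $[x,y]\in A$, and
$C_2=C_2(L,L_1,p,T)$.
\end{theorem}

\begin{proof}
\emph{Reduction.} Put $\Lambda v=GS(Z(u_0,v))$. A fixed point of $\Lambda$ in
$\cS^2$ is a solution: conditions a), b), c) follow from $s_1)$, \eqref{bound},
\eqref{mean} respectively. Conversely, let $u$ be a solution. Condition c) with
$s=0$, $g=f(\cdot,u)$, $D=B(\cdot,u)$ and $z=\Lambda u$ gives
$\E|u(t)-\Lambda u(t)|^2=0$ for all $t$. By continuity, $u=\Lambda u$.

\emph{Existence and uniqueness.} Let $u_0,\bar u_0\in L^{2p}$, and let
$\bar\Lambda$ correspond to $\bar u_0$. By \eqref{bound} and the growth
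conditions, $\Lambda$ maps $\cS^{2p}$ into itself. The Lipschitz conditions
give
\[
N_t\big(Z(u_0,v)-Z(\bar u_0,\bar v)\big)
\le|u_0-\bar u_0|^2+(TL_1^2+L)\int_0^t|v-\bar v|^2\,ds .
\]
So by \eqref{lip}, for $v,\bar v\in\cS^{2p}$ and with $K=K(L,L_1,p,T)$,
\begin{equation}\label{picard}
\E\|\Lambda v-\bar\Lambda\bar v\|_t^{2p}
\le K\,\E|u_0-\bar u_0|^{2p}+K\int_0^t\E\|v-\bar v\|_s^{2p}\,ds .
\end{equation}
Taking $\bar u_0=u_0$ and iterating, we see that $\Lambda^k$ has Lipschitz
constant at most $((KT)^k/k!)^{1/(2p)}$, which is less than $1$ for large $k$.
Thus $\Lambda$ has exactly one fixed point in $\cS^{2p}$. The case $p=1$ gives
existence and uniqueness. Since $\cS^{2p}\subset\cS^2$, the general case shows
that the solution lies in $\cS^{2p}$.

\emph{Moments.} The second inequality in \eqref{moments} follows from
\eqref{picard}, with $v=u$ and $\bar v=\bar u$, by Gronwall's inequality. For
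the first, the constant $x$ is the solution for the input $t\mapsto x+ty$.
Comparing $u$ with it by \eqref{lip} and using the growth conditions, we get
\[
\E\|u\|_t^{2p}\le C(b,b_1,p,T,x,y)
\Big(1+\E|u_0|^{2p}+\int_0^t\E\|u\|_s^{2p}\,ds\Big).
\]
Gronwall's inequality completes the proof.
\end{proof}

\end{document}
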